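\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\hd}[1]{\medskip\noindent\textsf{\textbf{#1.}}\ }
\newcommand{\tp}{\operatorname{top}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Best Linear Approximations of Choice Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of finding the ranking whose top choices disagree least with given choices, when the disagreements are summed over all menus and each menu is weighted according to its size. The data may come from rankings, from incomplete preferences, or from no preference at all. We give a deterministic polynomial-time approximation scheme for every log-concave sequence of weights, and for arbitrary weights when menus have bounded size. This settles the approximability of $k$-wise Kemeny aggregation, even when $k$ is part of the input, and of the Houtman--Maks index on complete domains of $k$-element menus. The best guarantees previously known for these problems were constant factors.
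\end{abstract}

\maketitle

\section{Introduction}

A ranking is often wanted as a guide to choice. A committee ranks its candidates before it learns who will be available, and an analyst fits a preference to observed behavior in order to predict what will be picked from a menu. In such situations it is natural to judge a ranking by how often its best element in a menu differs from what is actually chosen there.

If only two-element menus count, this criterion leads to the rule of Kemeny \cite{Kem}. Several authors have argued that larger menus should count as well. Lu and Boutilier \cite{LB} and Baldiga and Green \cite{BG} draw the menu at random. Gilbert, Portoleau and Spanjaard \cite{GPS} count all menus with at most $k$ elements, and call the result the \emph{$k$-wise Kemeny rule}. Nishimura and Ok \cite{NO1} count all menus and allow preferences to be incomplete, while Aveni, Crippa and Principi \cite{ACP} weight menus by their size. In revealed preference theory, the least number of observations that a ranking must get wrong is the index of Houtman and Maks \cite{HM}.

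Already for pairs, an optimal ranking is NP-hard to find \cite{BTT}. In that case, however, Kenyon-Mathieu and Schudy \cite{KMS} have given a \emph{polynomial-time approximation scheme} (PTAS): for each $\varepsilon>0$, a polynomial-time algorithm whose cost is within a factor $1+\varepsilon$ of the least possible. Much less is known about larger menus. The truncation schemes of \cite{LB,ACP} search exhaustively over the first few positions of the ranking. They run in polynomial time when a bounded number of positions carries nearly all the weight, which is not so for the $k$-wise rule with $k$ fixed. The scheme of Karpinski and Schudy \cite{KS} for constraints on $k$-tuples requires that a satisfied constraint be violated when its two lowest elements are swapped, and a top choice is unaffected by such a swap. Even for three-element menus, we know of no earlier guarantee better than a constant factor.\footnote{For profiles of rankings, the best input ranking gives a factor of 2, by the triangle inequality. See \cite{FMT,ACP} for approximations based on weighted footrules. For an arbitrary choice function on all $k$-element menus, Perez \cite{Per} obtains a factor of 5.}

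The main result of this paper (Section 4.1) closes this gap: \emph{If the menu weights are log-concave, or if menus have bounded size, then the problem has a deterministic PTAS.} No consistency is required of the choices. The algorithm is a local search that either moves one alternative or reorders one interval of the ranking.

The plan of combining such moves with an additive approximation is due to \cite{KMS}. Two new difficulties arise here. The effect of swapping two neighbors depends on which alternatives lie below them, and the weight of the swap may vary exponentially with its position. We deal with both by cutting the ranking at random, at a local rate set by the number of alternatives that an optimal ranking carries past each position (Section 4.2).

Section 5 applies the theorem to the models mentioned above. We close with the cases that remain open, and collect the longer proofs in Section 7.

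\section{Choice Data and Menu Weights}

\subsection{Terminology}
Throughout, $X$ is a set of $n\geq2$ alternatives. A \textbf{menu} is a subset of $X$ with at least two elements.

\hd{Rankings} A \textbf{ranking} is a bijection $\pi:X\to\{0,\dots,n-1\}$. We call $\pi(x)$ the \textbf{height} of $x$; it is the number of alternatives below $x$. The highest element of a menu $S$ is denoted by $\tp(S,\pi)$, and $x^{\downarrow,\pi}:=\{y:\pi(y)\le\pi(x)\}$.

\hd{Choice Data} By \textbf{choice data} we mean numbers $\rho(x,S)\in[0,1]$, one for each menu $S$ and each $x\in S$, such that
\[
\rho(S):=\sum_{x\in S}\rho(x,S)\geq1 .
\]
We read $\rho(x,S)$ as the fraction of individuals whose choice set in $S$ contains $x$. A choice function, a stochastic choice function and a list of choice correspondences all give data of this form. So does a \textbf{profile of preferences}, that is, a list $\succ_1,\dots,\succ_N$ of acyclic relations on $X$. In that case the choice set of individual $i$ consists of the $\succ_i$-maximal elements of the menu.

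\hd{Menu Weights} \textbf{Menu weights} are a sequence $\beta=(\beta_2,\beta_3,\dots)$ of nonnegative numbers, with the convention $\beta_1=0$. A menu $S$ has weight $\beta_{|S|}$, and the weight of a family of menus is the sum of the weights of its members. For $j\in\{1,2,3\}$ and integers $t\geq0$, put
\[
f_j(t):=\sum_{i=0}^t\binom ti\beta_{i+j}.
\]
This is the weight of the menus that consist of $j$ given alternatives together with any subset of $t$ others. Each $f_j$ is nondecreasing, $f_1(0)=0$, and
\[
f_1(t+1)=f_1(t)+f_2(t),\qquad f_2(t+1)=f_2(t)+f_3(t).
\]
In particular, the menus topped by the alternative at height $t$ weigh $f_1(t)$. Those affected by a swap of heights $t$ and $t+1$ weigh $f_2(t)$.

\subsection{Regular Weights}
Let $A\geq1$. We say that $\beta$ is \textbf{$A$-regular} if there is a real function $L$ on the nonnegative integers such that $L(0)=0$ and, for every $t$,
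\begin{gather}
L(t)\le L(t+1)\le L(t)+1,\tag{R1}\\
L(t)f_3(t)\le f_2(t),\tag{R2}\\
f_1(t+1)\le A\,(L(t)+1)\,f_2(t).\tag{R3}
\end{gather}
Informally, the weight of a swap is stable over about $L(t)$ positions near height $t$, and these positions account for a fixed share of the weight of all lower swaps. The following observation shows that the usual weights have this property.

\hd{Proposition 1} \textsl{If $\beta$ is log-concave, that is, its support is an interval and $\beta_j^2\geq\beta_{j-1}\beta_{j+1}$ for all $j\geq2$, then it is $1$-regular. If $\beta_j=0$ for all $j>k$, where $k\geq2$, then $\beta$ is $2k$-regular.}

\medskip
\emph{Proof.} Let $\beta$ be log-concave. A convolution of log-concave sequences is log-concave \cite{Hog}, so $f_1(t)f_3(t)\le f_2(t)^2$. Put $L(t):=f_1(t)/f_2(t)$. If $f_2(t)=0$, then $f_1(t)=f_1(t+1)=0$, and we put $L(t):=0$. Now (R2) is immediate, and (R3) holds with equality for $A=1$. When $f_2(t)>0$,
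\[
L(t+1)=\frac{f_1(t)+f_2(t)}{f_2(t)+f_3(t)}
\]
lies between $L(t)$ and $L(t)+1$. Otherwise $L(t+1)=0$. This gives (R1).

For the second claim, put $L(t):=\max\{0,t-k\}/k$. Then (R1) is clear. Condition (R2) follows from $\binom t{j-2}=\frac{t-j+3}{j-2}\binom t{j-3}$, applied for $3\le j\le k<t$. Finally, $f_1(t+1)\le(t+1)f_2(t)\le2k(L(t)+1)f_2(t)$. $\blacksquare$

\hd{Example 1} If only menus of size $k$ count, the first construction gives $L(t)=(t-k+2)/(k-1)$ for $t\geq k-2$. If $\beta_j=z^j$, it gives $L(t)=(1-(1+z)^{-t})/z$. So the relevant scale may be a constant, a fixed fraction of the height, or anything in between. $\square$

\section{Best Linear Approximations}

\subsection{The Cost of a Ranking}
The \textbf{loss} from selecting $x$ in a menu $S$ is
\[
\ell(x,S):=\tfrac12(1+\rho(S))-\rho(x,S).
\]
This is half the average size of the symmetric difference between $\{x\}$ and an individual's choice set.\footnote{Comparing choice sets by their symmetric difference goes back to Klamler \cite{Kla}, and underlies the top-difference semimetric of \cite{NO1}.} When choices are single-valued, it is the fraction of individuals who do not choose $x$. Losses are nonnegative, and for distinct $x,y\in S$,
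\begin{equation}\label{loss}
|\ell(x,S)-\ell(y,S)|\le1\le\ell(x,S)+\ell(y,S),\qquad \rho(S)\le1+2\ell(x,S).
\end{equation}
The \textbf{cost} of a ranking $\pi$ is
\[
C(\pi):=\sum_S\beta_{|S|}\,\ell(\tp(S,\pi),S).
\]
A \textbf{best linear approximation} of the data is a ranking of least cost. We denote this least cost by $C^*$.

\hd{Example 2} Let $X=\{a,b,c,d\}$, and give weight 1 to the triples and weight 0 to all other menus. Suppose that $a$ is chosen from $\{a,b,c\}$ and $b$ from $\{a,b,d\}$. Consider the rankings with $a$ and $b$ in the middle. If $c$ is at the bottom, it is cheaper to put $a$ above $b$. If $d$ is at the bottom, the opposite is true. Thus the cost is not a sum of terms attached to ordered pairs. $\square$

\subsection{Computing the Cost}
There may be exponentially many relevant menus, so we work with aggregates. For $x\in Y\subseteq X$, let
\[
G(x,Y):=\sum_{S:\;x\in S\subseteq Y}\beta_{|S|}\,\rho(x,S).
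\]
Grouping the menus by their top element yields
\begin{equation}\label{cost}
C(\pi)=\frac12\sum_{j=2}^n\binom nj\beta_j+\frac12\sum_{x\in X}G(x,X)-\sum_{x\in X}G(x,x^{\downarrow,\pi}).
\end{equation}
For a profile of preferences, $x$ is $\succ_i$-maximal in $S$ iff $S$ contains no $y$ with $y\succ_ix$. Hence
\begin{equation}\label{profile}
G(x,Y)=\frac1N\sum_{i=1}^Nf_1\bigl(|\{y\in Y\setminus\{x\}:\text{ not }y\succ_ix\}|\bigr).
\end{equation}
For constant weights, this way of counting is Lemma 3 of Nishimura and Ok \cite{NO2}; see also \cite{NO1,ACP}.

We assume that the input is either a profile of preferences or an explicit list of the rational data on all menus of positive weight, together with the rational numbers $\beta_2,\dots,\beta_n$. In either case $G$ and $C$ can be evaluated in polynomial time. Moreover, all costs have a common denominator of polynomial bit length. We shall use nothing else about the input.

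\section{An Approximation Scheme}

\subsection{The Main Theorem}
We can now state our result.

\hd{Theorem 2} \textsl{For every $A\geq1$ and $\varepsilon\in(0,1)$, there is a deterministic polynomial-time algorithm which, given choice data and $A$-regular menu weights, returns a ranking of cost at most $(1+\varepsilon)C^*$.}

\medskip
The weights are part of the input, and the polynomial depends only on $A$ and $\varepsilon$. By Proposition 1, a single algorithm therefore serves all log-concave weights.

The difficulty is that $C^*$ may be a minute fraction of the total weight of all menus. An error proportional to that total is then of no use. We shall instead cut the ranking into pieces whose combined weight is comparable to its cost, and allow such an error only within each piece.

\subsection{Moves and Blocks}
A \textbf{single move} removes one alternative from a ranking and reinserts it elsewhere. A \textbf{block} of $\pi$ is a set $I$ of alternatives with consecutive heights. To \textbf{reorder} $I$ is to permute these heights among its elements. This can affect only the menus that have at least two elements in $I$ and none above $I$. We write $\cS(I)$ for the family of these menus, and put
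\[
W(I):=\sum_{S\in\cS(I)}\beta_{|S|},\qquad R(I):=\sum_{S\in\cS(I)}\beta_{|S|}\,\rho(S)\geq W(I).
\]
Our first lemma says that a block can be optimized up to an additive error.

\hd{Lemma 3} \textsl{For every $A\geq1$ and $\theta>0$, there is a deterministic polynomial-time algorithm which, given data with $A$-regular weights, a ranking and a block $I$, finds a reordering of $I$ whose cost exceeds that of the best reordering by at most $\theta R(I)$.}

\medskip
The second lemma is the heart of the matter. It says that whatever cannot be gained by single moves can nearly all be gained within light blocks.

\hd{Lemma 4} \textsl{For every $A\geq1$ and $\varepsilon\in(0,1)$, there is a constant $\Lambda$ with the following property. Let the weights be $A$-regular, let $\eta\geq0$, and let $\pi$ be a ranking whose cost no single move lowers by more than $\eta$. Then there are a random partition $\mathcal I$ of $X$ into blocks of $\pi$, and a random ranking $\sigma'$ obtained from $\pi$ by reordering these blocks, such that}
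\[
\E\sum_{I\in\mathcal I}W(I)\le\Lambda C(\pi)\qquad\text{\textsl{and}}\qquad \E\,C(\sigma')\le C^*+n\eta+\varepsilon C(\pi).
\]

The partition depends on an optimal ranking. This is harmless, for the algorithm never needs to find it.

\subsection{The Algorithm}
Let $\Lambda$ be the constant of Lemma 4 for $A$ and $\varepsilon/8$, and put $\theta:=\varepsilon/(8(\Lambda+2))$. Start from any ranking $\pi$. Form all rankings obtained from $\pi$ by a single move, and those obtained by applying Lemma 3 to one block of $\pi$. If one of them lowers the cost by more than
\[
\eta:=\frac{\varepsilon C(\pi)}{8n},
\]
replace $\pi$ by it and repeat. Otherwise, return $\pi$.

\medskip
\emph{Proof of Theorem 2.} Each round examines $O(n^2)$ rankings, and each replacement multiplies the cost by at most $1-\varepsilon/(8n)$. The initial cost and the reciprocal of the least positive cost are at most exponential in a polynomial of the input length. So there are polynomially many rounds.

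Let $\pi$ be the output, and take $\mathcal I$ and $\sigma'$ from Lemma 4. By \eqref{cost}, the changes in cost caused by reordering disjoint blocks add up. Since the algorithm stopped, no reordering of a block $I$ lowers the cost by more than $\eta+\theta R(I)$. The families $\cS(I)$, $I\in\mathcal I$, are disjoint, so \eqref{loss} gives
\[
C(\pi)-C(\sigma')\le n\eta+\theta\sum_{I\in\mathcal I}R(I)\le n\eta+\theta\Bigl(\sum_{I\in\mathcal I}W(I)+2C(\pi)\Bigr).
\]
Taking expectations, we find
\[
C(\pi)\le C^*+2n\eta+\frac\varepsilon8C(\pi)+\theta(\Lambda+2)C(\pi)=C^*+\frac\varepsilon2C(\pi).
\]
Therefore $C(\pi)\le(1+\varepsilon)C^*$. $\blacksquare$

\section{Applications}

\subsection{Setwise Kemeny Aggregation}
The \textbf{$k$-wise Kendall distance} between two rankings is the number of menus with at most $k$ elements on which their tops differ. The $k$-wise Kemeny problem asks for a ranking with the least total distance to a given profile of rankings. It corresponds to $\beta_2=\dots=\beta_k=1$, with all other weights zero, and this sequence is log-concave.

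\hd{Corollary 5} \textsl{The $k$-wise Kemeny problem has a PTAS, even when $k$ is part of the input.}

\medskip
For each constant $k\geq3$, the problem is NP-hard with four voters \cite[Theorem 1]{GPS}. The total distance is then a polynomially bounded integer. So the running time cannot also be polynomial in $1/\varepsilon$, unless $\mathrm P=\mathrm{NP}$.

\subsection{Unavailable Candidates}
In the model of \cite{LB}, each candidate becomes unavailable with probability $p\in(0,1)$, independently of the others. One minimizes the expected number of voters whose favorite available candidate is not the one that the ranking selects. The weights are proportional to $((1-p)/p)^j$, and hence log-concave.

\hd{Corollary 6} \textsl{The unavailable candidate problem has a PTAS when the rational number $p$ is part of the input.}

\medskip
The scheme of \cite{LB} is polynomial for fixed $p$, with an exponent that grows as $p\to1$. Corollary 6 covers the whole range between that case and Kemeny's problem, which arises in the limit.

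\subsection{Incomplete Preferences}
Let $M(S,\succ)$ be the set of $\succ$-maximal elements of $S$. The weighted top-difference distance \cite{NO1,ACP} between two acyclic relations is
\[
D_\beta(\succ,\succ'):=\sum_S\beta_{|S|}\,|M(S,\succ)\triangle M(S,\succ')|.
\]
For a profile of preferences, $C(\pi)$ is half the average distance from $\pi$ to its members.

\hd{Corollary 7} \textsl{For log-concave $\beta$, there is a PTAS for finding a linear order with the least total $D_\beta$-distance to a given profile of acyclic relations.}

\subsection{The Houtman--Maks Index}
Suppose that one choice is observed from each menu of size $k$. The Houtman--Maks index is the least number of observations that must be deleted so that a linear order explains the rest. This is $C^*$ when $\beta_k=1$ and the other weights vanish. It is also the dense top-choice generalization of feedback arc set for which Perez \cite{Per} gave a 5-approximation.

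\hd{Corollary 8} \textsl{For each fixed $k$, the Houtman--Maks index of a choice function on all $k$-element menus has a PTAS. The same holds for stochastic choices on all menus with at most $k$ elements, under arbitrary menu weights.}

\section{Future Research}

Theorem 2 does not cover all menu weights. If $\beta_2=\beta_k=1$ and the other weights vanish, then (R2) and (R3) at $t=k-3$ force $A\geq(k-2)/2$. So our running time is not polynomial for this family when $k$ grows with $n$. We do not know whether a single PTAS serves all weights.

Two other questions seem natural. First, we have treated the alternatives symmetrically, whereas the distances of \cite{NO1,ACP} may weight them unequally. Second, we have required the output to be a linear order. Once ties are allowed, a block may have to contain a large indifference class, and Lemma 4 would need a different form.

\section{Proofs}

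We begin with two consequences of regularity. When $L(t)>0$, (R2) gives $f_2(t+1)\le(1+1/L(t))f_2(t)$. Together with (R1), this shows that, for integers $d\geq0$,
\begin{gather}
f_2(t+d)\le e^{d/L(t)}f_2(t)\quad\text{if }L(t)>0,\label{up}\\
f_2(t-d)\geq\tfrac12f_2(t)\quad\text{if }d\le L(t)/4.\label{down}
\end{gather}
For \eqref{down}, note that $L\geq\frac34L(t)$ on $[t-d,t]$ and that $e^{1/3}<2$.

\subsection{Proof of Lemma 3}
We need an additive approximation for dense constraint problems. The result and its proof by exhaustive sampling are standard \cite{AKK,GGR}. We include the argument to have the exact form that we use.

\hd{Lemma A.1} \textsl{Fix positive integers $r,q$ and a number $\theta>0$. Suppose that each $r$-element subset $Q$ of a set $H$ has a payoff in $[0,1]$, given by a table, that depends on the labels in $\{1,\dots,q\}$ of its elements. Then a labeling of $H$ whose average payoff is within $\theta$ of the maximum can be found deterministically in polynomial time.}

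\medskip
\emph{Proof.} Let $J$ and $s$ be large constants, and put $N:=|H|$. We may assume that $N\geq\max\{J,2r\}$, for otherwise we try all labelings. Split $H$ into $J$ groups of size at most $2N/J$. Starting from an optimal labeling, we relabel the groups one at a time, as follows.

Let $\psi(x,a)$ be the average, over the $(r-1)$-subsets $Y$ of $H$, of the payoff of $Y\cup\{x\}$ when $x$ has label $a$ and $Y$ has its current labels. Terms with $x\in Y$ count as zero. Estimate $\psi$ from $s$ independent uniform sets $Y$, and give each $x$ in the group a label that maximizes its estimate. Each estimate has expected error at most $1/(2\sqrt s)$. So the expected fall in $\psi(x,\cdot)$ is at most $q/\sqrt s$. Fix a sample for which the average fall over the group obeys this bound.

Apart from the $r$-sets with two or more elements in the group, the change in the average payoff is $r/(N-r+1)\le2r/N$ times the sum of the changes in $\psi$. The exceptional sets form a fraction at most $2r^2/J^2$ of all $r$-sets, and each causes a discrepancy of at most $r+1$. Over all groups we thus lose at most $2rq/\sqrt s+2r^2(r+1)/J$, which is below $\theta$ for large $J$ and $s$.

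The final labeling is determined by the $J$ samples and the labels that their elements had when they were used. There are at most $(Nq)^{Jsr}$ possibilities. We try them all and keep the best. $\blacksquare$

\medskip
We turn to Lemma 3. It suffices to achieve an error of $5\theta R(I)$ for $\theta<1$. Write $W:=W(I)$ and $R:=R(I)$, and assume $W>0$. Let $m:=|I|$, let $B$ be the set of alternatives below $I$, and put $b:=|B|$. To minimize the cost is to maximize the \emph{gain}, by which we mean the sum of $\beta_{|S|}\rho(x,S)$ over $S\in\cS(I)$, where $x$ is the top of $S$.

\hd{The Relevant Positions} For $0\le j\le m-1$, put $D_j:=f_1(b+j)-f_1(b)$. Then $W_j:=D_0+\dots+D_{j-1}$ is the weight of the menus in $\cS(I)$ that meet $I$ within a given $j$-element set, and $W_m=W$. Let $t:=b+m-2$ and $\lambda:=L(t)+1$. By (R1) and (R3),
\[
D_{j+1}-D_j=f_2(b+j)\geq\frac{D_{j+1}}{A\lambda}\qquad(0\le j\le m-2).
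\]
Hence $W_{m-i}\le e^{-i/(A\lambda)}W$ for $0\le i\le m$. Let $T$ be the least positive integer with $W_{m-T}\le\theta W$. Then $T\le A\lambda\ln(1/\theta)+1$.

The menus in $\cS(I)$ that contain a given element of $I$ carry the fraction $\gamma:=D_{m-1}/W$ of the weight. Put $y:=\min\{m-1,\lfloor L(t)/4\rfloor+1\}$, so that $y\geq\min\{m,\lambda\}/5$. By \eqref{down}, $D_{m-1}\geq yf_2(t)/2$. For integers $0\le i\le y/4$, we thus have
\[
D_{m-1-i}\geq D_{m-1}-if_2(t)\geq D_{m-1}/2 .
\]
So $W\geq yD_{m-1}/8$, and $\gamma\le40/\min\{m,\lambda\}$.

\hd{The Relevant Alternatives} For $x\in Y\subseteq I$, put
\[
G_I(x,Y):=G(x,Y\cup B)-G(x,\{x\}\cup B).
\]
An element $x$ contributes at most $G_I(x,I)$ to the gain, and these numbers sum to $R$. Let $H$ consist of the $N:=\min\{m,\lceil T/\theta\rceil\}$ elements of $I$ for which they are largest. Every $x\in I\setminus H$ then has $G_I(x,I)\le\theta R/T$.

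Take a best reordering of $I$. The elements of $I\setminus H$ in its first $T$ positions contribute at most $\theta R$. The elements below these positions contribute at most $W_{m-T}\le\theta W$. Moving $H$ to the top of $I$, in its present order, does not reduce the contribution of any element of $H$. So, with $H$ on top, some order $\tau$ of $H$ collects from $H$ alone all but $2\theta R$ of the best gain.

The bounds on $T$ and $\gamma$ give $\gamma N\le40(A\ln(1/\theta)+2)/\theta$. Here $\gamma N$ is the weighted average of $|S\cap H|$ over $\cS(I)$. By Markov's inequality, there is an integer $r$, depending only on $A$ and $\theta$, such that the menus with $|S\cap H|>r$ weigh at most $\theta W$. If $N\le r$, we try all orders of $H$ and are done. Assume $N>r$.

\hd{Ordering $H$} Put $q:=\lceil r^2/\theta\rceil$, and label the elements of $H$ with $1,\dots,q$. Let $P\subseteq H$ with $1\le|P|\le r$. If the largest label in $P$ is attained more than once, give $P$ the payoff zero. If it is attained only by $x$, give $P$ the payoff
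\[
\sum_{S\in\cS(I):\,S\cap H=P}\beta_{|S|}\,\rho(x,S)=\sum_{P':\,x\in P'\subseteq P}(-1)^{|P\setminus P'|}G_I\bigl(x,P'\cup(I\setminus H)\bigr).
\]
This is computable in polynomial time. It is at most the weight $v_{|P|}$ of the menus on the left, which depends only on $|P|$, and $\sum_j\binom Njv_j\le W$. Any order of $H$ that refines the labels gains at least the total payoff.

Cut $\tau$ into $q$ consecutive groups of size at most $\lceil N/q\rceil$, and label the groups in increasing order from the bottom. A uniform pair of elements has equal labels with probability at most $1/q$. So the sets $P$ with a repeated label account for weight at most $r^2W/q\le\theta W$. The total payoff of this labeling is therefore within $4\theta R$ of the best gain.

Finally, divide the payoff of each $P$ equally among the $r$-subsets of $H$ that contain it. Each $r$-subset receives at most
\[
\sum_{j=1}^r\binom rj\frac{v_j}{\binom{N-j}{r-j}}=\sum_{j=1}^r\frac{\binom Njv_j}{\binom Nr}\le\frac W{\binom Nr}.
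\]
After rescaling, Lemma A.1 finds a labeling whose total payoff is within $\theta W$ of the maximum. We place $H$ on top, in an order that refines this labeling. The error is at most $5\theta R$. $\blacksquare$

\subsection{Proof of Lemma 4}
Let $\sigma$ be an optimal ranking. For $x\in X$, denote the smaller and the larger of $\pi(x)$ and $\sigma(x)$ by $x^-$ and $x^+$. By \textbf{gap} $t$ we mean the place between heights $t$ and $t+1$, and we say that $x$ \textbf{crosses} it if $x^-\le t<x^+$. Equally many alternatives cross gap $t$ upward and downward. Call this number $c(t)$. Then $c(t)=0$ unless $0\le t\le n-2$, and $|c(t+1)-c(t)|\le1$. Put
\[
F_x:=\sum_{t=x^-}^{x^+-1}f_2(t)=f_1(x^+)-f_1(x^-),\qquad F:=\sum_tc(t)f_2(t)=\frac12\sum_xF_x .
\]
The quantity $F$ is a weighted footrule. The next bound is of the type proved by Diaconis and Graham \cite{DG}, and extended to weighted distances in \cite{FMT,ACP}.

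\hd{Lemma A.2} $F\le2C(\pi)$.

\medskip
\emph{Proof.} Suppose $\sigma(x)>\pi(x)$. The menus topped by $x$ weigh $f_1(\sigma(x))$ under $\sigma$ and $f_1(\pi(x))$ under $\pi$. So those topped by $x$ under $\sigma$ but not under $\pi$ weigh at least $F_x$. These families are disjoint, and the numbers $F_x$ with $\sigma(x)>\pi(x)$ sum to $F$. By \eqref{loss}, the two rankings together lose at least 1 on each such menu. Hence $F\le C(\pi)+C(\sigma)\le2C(\pi)$. $\blacksquare$

\hd{The Cuts} Put $K:=\lceil208A/\varepsilon\rceil$ and $\delta:=1/(4K)$. Call gap $t$ \textbf{crowded} if $c(t)>\delta L(t)$. Let $t_0\geq0$ be the least integer such that no gap $t\geq t_0$ is crowded. For $t\geq t_0$, define
\[
a(t):=\min\{L(t),\,3c(t)/\delta\}.
\]
Then $c(t)\le a(t)$, and $L(t)\geq1/\delta$ whenever $c(t)\geq1$. We also have
\begin{equation}\label{base}
a(t_0)=L(t_0)\quad\text{if }c(t_0)\geq1 .
\end{equation}
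Indeed, in this case $L(t_0)>0$, so $t_0\geq1$ and gap $t_0-1$ is crowded. Thus $\delta L(t_0)\le\delta L(t_0-1)+\delta<c(t_0)+1+\delta\le3c(t_0)$.

For integers $u\geq t_0$, let
\[
h(u):=\max\Bigl\{0,\ \max_{t\geq t_0}\bigl(Ka(t)-\tfrac12|u-t|\bigr)\Bigr\}.
\]
Note that $|h(u+1)-h(u)|\le\frac12$. Cut each gap $u\in\{t_0,\dots,n-2\}$ independently with probability $1/(1+h(u))$, and cut no other gap. The cuts divide $\pi$ into blocks, and these form $\mathcal I$.

\hd{Lemma A.3} \textsl{$\E\sum_{I\in\mathcal I}W(I)\le\Lambda'F$ for a constant $\Lambda'$ that depends only on $A$ and $K$.}

\medskip
\emph{Proof.} Let $\nu(t)$ be the number of alternatives that lie above height $t$ in the block containing that height. Grouping menus by their two highest elements gives $\sum_IW(I)=\sum_tf_2(t)\nu(t)$. We have $\nu(n-1)=0$, and for $t_0\le t\le n-2$,
\[
\E\nu(t)=\frac{h(t)}{1+h(t)}\,\bigl(1+\E\nu(t+1)\bigr).
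\]
Downward induction therefore shows that $\E\nu(t)\le2h(t)$ for $t\geq t_0$. For $t<t_0$, it follows that $\E\nu(t)\le t_0-t+2h(t_0)$. Put $\Sigma:=\sum_{u\geq t_0}h(u)f_2(u)$, where $u$ runs over all integers from $t_0$ on. Then
\begin{equation}\label{split}
\E\sum_IW(I)\le2\Sigma+\sum_{u=1}^{t_0}f_1(u)+2h(t_0)f_1(t_0).
\end{equation}

We first bound $\Sigma$. Suppose $h(u)>0$, and let $t$ attain the maximum that defines it. Then $c(t)\geq1$, $|u-t|\le2Ka(t)$ and $h(u)\le Ka(t)$. There are at least $c(t)/2\geq\delta a(t)/6$ integers $t'\in[t,t+c(t)/2]$. Each has $c(t')\geq c(t)/2$, hence $a(t')\geq a(t)/2$ and $|u-t'|\le6Ka(t')$. Therefore
\[
h(u)\le\frac{6K}\delta\,\bigl|\{t'\geq t_0:\ c(t')\geq1,\ |u-t'|\le6Ka(t')\}\bigr| .
\]
A given $t'$ is counted for at most $12Ka(t')+1\le37Kc(t')/\delta$ values of $u$. For these, $f_2(u)\le e^{6K}f_2(t')$ by \eqref{up}, because $a(t')\le L(t')$. It follows that
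\[
\Sigma\le222K^2\delta^{-2}e^{6K}F .
\]

If $t_0=0$, the other two terms of \eqref{split} vanish. Otherwise, put $t:=t_0-1$ and $\lambda:=L(t)+1$. By (R3), $f_1(t_0)\le A\lambda f_2(t)$, and $f_1(u)\le(1-1/(A\lambda))f_1(u+1)$ for $u\le t$. Thus
\[
\sum_{u=1}^{t_0}f_1(u)\le A^2\lambda^2f_2(t),\qquad 2h(t_0)f_1(t_0)\le\bigl(h(t_0)^2+A^2\lambda^2\bigr)f_2(t).
\]
Since $h(t_0+i)\geq h(t_0)-i/2$, we have $h(t_0)^2f_2(t)\le\Sigma$.

It remains to bound $\lambda^2f_2(t)$. As gap $t$ is crowded, $c(t)\geq\max\{1,\delta L(t)\}\geq2y$, where $y:=\delta\lambda/4$. For every integer $i\in[0,y]$ we then have $c(t-i)\geq y$. We also have $i\le L(t)/4$, so $f_2(t-i)\geq f_2(t)/2$ by \eqref{down}. Hence $F\geq y^2f_2(t)/2$, that is, $\lambda^2f_2(t)\le32\delta^{-2}F$. $\blacksquare$

\hd{The Repaired Ranking} A \textbf{mixed ranking} is formed by assigning to each $x$ either its $\pi$-height or its $\sigma$-height, and sorting by these numbers. If two alternatives receive the same number, the one that uses its $\sigma$-height goes first. Both $\pi$ and $\sigma$ are mixed rankings. In what follows, ``height'' refers to the assigned number.

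Let $Z$ be the set of alternatives that cross at least one cut. Define $\sigma'$ by giving the members of $Z$ their $\pi$-heights and all others their $\sigma$-heights. The height of every alternative then lies in the range of its own block of $\pi$. So $\sigma'$ is obtained from $\pi$ by reordering the blocks in $\mathcal I$.

We pass from $\sigma$ to $\sigma'$ by switching the members of $Z$ one at a time. Let $\Delta_0(z)$ be the change in cost when $z$ is switched from its $\sigma$-height to its $\pi$-height while all others have their $\pi$-heights. This switch undoes a single move of $\pi$, so $\Delta_0(z)\le\eta$. The next lemma shows that the heights of the others matter little.

A member $z$ of $Z$ must cross some gap $t\geq t_0$. For any $z$ that does so, put
\[
p:=\max\{z^-,t_0\},\qquad g:=z^+-1 .
\]
The gaps $t\geq t_0$ crossed by $z$ are $p,\dots,g$, and each of them satisfies $1\le c(t)\le\delta L(t)$.

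\hd{Lemma A.4} \textsl{Assign either of its two heights to each alternative other than $z$, and let $\Delta(z)$ be the change in cost when $z$ is switched from its $\sigma$-height to its $\pi$-height. Then}
\[
|\Delta(z)-\Delta_0(z)|\le e_z:=8A\,a(p)f_2(p)+8c(g)f_2(g)+16\delta F_z .
\]

\emph{Proof.} Consider a menu $S=Y\cup\{z\}$ with $z\notin Y$, and let $w$ be the top of $Y$ under one of the two assignments that we are comparing. If $w$ does not lie between the two positions of $z$, the switch leaves the loss on $S$ unchanged. If it does, the loss changes by $\pm(\ell(z,S)-\ell(w,S))$, with a sign that depends only on $z$. By \eqref{loss}, the changes under the two assignments differ by at most 1. Call $S$ \emph{bad} if they differ at all. It suffices to show that the bad menus weigh at most $e_z$.

Define
\[
U_t:=\{x:x^-\le t\},\qquad V_t:=\{x:x^-\le t\le x^+\}.
\]
We have $|U_t|=t+1+c(t)$. So $|U_t|\le t+2c(t)$ for $p\le t\le g$, and $|U_{g+1}|\le g+4c(g)$. A member of $V_t$ crosses gap $t$ or has $x^+=t$. Likewise, it crosses gap $t-1$ or has $x^-=t$. At most two alternatives have $t$ as one of their heights. Together with \eqref{up}, these remarks give
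\begin{align*}
&|V_t|\le4c(t),&&f_2(|U_t|)\le2f_2(t)\qquad(p\le t\le g),\\
&|V_{g+1}|\le4c(g),&&f_2(|U_{g+1}|)\le2f_2(g).
\end{align*}

Let $S$ be bad, and let $t\le t'$ be the heights of the tops of $Y$ under the two assignments. Then $Y\subseteq U_t$. At least one of these tops lies between the two positions of $z$, so $t\le g+1$ and $t'\geq z^-$. There are three cases.

\emph{Case 1: $t\le p$.} Here $Y\subseteq U_p$. If $p=t_0$, then (R3) and \eqref{base} show that all such menus weigh at most
\[
f_1(|U_p|)\le f_1(p)+4c(p)f_2(p)\le\bigl(2AL(p)+4c(p)\bigr)f_2(p)\le6A\,a(p)f_2(p).
\]
Otherwise $p=z^-\le t'$, so the top of height $t'$ belongs to $V_p$. These menus weigh at most $|V_p|f_2(|U_p|)\le8a(p)f_2(p)$.

\emph{Case 2: $t>p$ and $t'>g$.} Here $Y\subseteq U_{g+1}$, and the top of height $t'$ belongs to $V_{g+1}$. These menus weigh at most $|V_{g+1}|f_2(|U_{g+1}|)\le8c(g)f_2(g)$.

\emph{Case 3: $p<t\le t'\le g$.} Both tops now lie between the two positions of $z$. As $S$ is bad, they are distinct. One has $t$ as a height, and the other belongs to $V_t$. By (R1) and (R2), the menus with a given $t$ weigh at most
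\[
2|V_t|\,f_3(|U_t|)\le8c(t)\cdot\frac{2f_2(t)}{L(t)}\le16\delta f_2(t).
\]
Summing over $t$ gives at most $16\delta F_z$. Adding the three cases proves the lemma. $\blacksquare$

\medskip
We now estimate $\Pr(z\in Z)\,e_z$. Let $d:=g-p+1$. If $t\in\{p,g\}$ and $d\le Ka(t)$, then $h\geq Ka(t)/2$ on $\{p,\dots,g\}$. In that case $\Pr(z\in Z)\le2d/(Ka(t))$. This bound holds trivially if $d>Ka(t)$. Since $c(g)\le a(g)$, we obtain
\[
a(p)\Pr(z\in Z)\le\frac{2d}K,\qquad c(g)\Pr(z\in Z)\le\frac2K\min\{d,Kc(g)\}.
\]
As $f_2$ is nondecreasing, $df_2(p)\le F_z$. As $Kc(g)\le L(g)/4$, \eqref{down} gives $\min\{d,Kc(g)\}f_2(g)\le2F_z$. Consequently,
\[
\Pr(z\in Z)\,e_z\le\frac{16A+32+4}{K}\,F_z\le\frac{52A}K\,F_z .
\]

By Lemma A.4, $C(\sigma')\le C(\sigma)+\sum_{z\in Z}(\eta+e_z)$. Taking expectations and using Lemma A.2, we conclude that
\[
\E\,C(\sigma')\le C^*+n\eta+\frac{104A}KF\le C^*+n\eta+\varepsilon C(\pi).
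\]
Lemmata A.2 and A.3 give the other inequality of Lemma 4, with $\Lambda:=2\Lambda'$. $\blacksquare$

\end{document}
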